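\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}}
\newcommand{\ch}{\mathbb{C}\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

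\title{A short proof of the symplectic identifications for\\ tangent bundles of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bimmermann proved that the magnetically twisted symplectic form on the tangent bundle of a Hermitian symmetric space is equivariantly symplectomorphic to a K\"ahler form of the invariant hyperk\"ahler structure. We give a short proof. Each form is encoded by a function of one variable, and the theorem becomes the identity $e^{-\artanh z}\sqrt{1-z^2}=1-z$. Two more identities of this kind give her fiberwise constant model and her diagonal embedding. The argument uses no polyspheres, no root systems and no reduction to rank one.
\end{abstract}

\tableofcontents

\section{Introduction}

The tangent bundle $\pi:TM\to M$ of a Riemannian manifold $(M,g)$ carries the 1-form $\lambda_{(x,v)}=g_x(v,\dd\pi\,\cdot)$. A closed 2-form $\sigma$ on $M$ deforms $\dd\lambda$ into
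\[
\omega_\sigma=\dd\lambda+\pi^*\sigma ,
\]
the symplectic form that governs a charged particle in the magnetic field $\sigma$. When $\sigma$ is the K\"ahler form of a Hermitian symmetric space, Bimmermann \cite{Bim24} identified $\omega_\sigma$ with a form coming from hyperk\"ahler geometry, and she constructed two companion symplectomorphisms. We reprove these three results.

\runin{The linear picture.} On $M=\C^n$, with complex structure $j$, the particle moves on a circle with center $x-jv$. The map $(x,v)\mapsto(x-jv,v)$ pulls the flat K\"ahler form $\sigma\ominus\sigma$ of $\C^n\times\C^n$ back to $\omega_\sigma$. Benedetti and Ritter \cite[Appendix A]{BR} found the analogue for $\cp^1$, in which $v$ is parallel transported to the center of its magnetic circle.

\runin{Hermitian symmetric spaces.} Let $M=G/K$ be a Hermitian symmetric space of compact or non-compact type, not necessarily irreducible, with invariant K\"ahler structure $g$, $j$, $\sigma=g(j\cdot,\cdot)$. With the convention $\mathcal R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$, put
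\[
A_v=j\,\mathcal R(v,jv),\qquad U_\rho M=\{(x,v)\in TM:\ \|A_v\|<\rho^2\},\qquad U_\infty M=TM .
\]
The self-adjoint operator $A_v$ is called $jR_{jv,v}$ in \cite{Bim24}. On a surface of curvature $\pm1$ it equals $\pm|v|^2$. In the Levi-Civita splitting into horizontal and vertical vectors, $TM$ has the complex structure $j\ominus j$, and we write $\dd^c\nu=-\dd\nu\circ(j\ominus j)$ for a function $\nu$.

Biquard and Gauduchon \cite{BG} showed that the invariant hyperk\"ahler metric, defined on $TM$ in compact type and on $U_1M$ in non-compact type, has the following K\"ahler form for $j\ominus j$:
\begin{equation}\label{BG}
\omega_K=\pi^*\sigma+\dd\dd^c\nu,\quad \nu=g\big(F(A_v)v,v\big),\quad
yF(y)=\sqrt{1+y}-1-\ln\frac{1+\sqrt{1+y}}{2}.
\end{equation}
We use \eqref{BG} only as the definition of $\omega_K$.

\runin{From the magnetic form to the hyperk\"ahler form.} This is the main theorem.

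\begin{thm}[\cite{Bim24}]\label{A}
Let $b(y)=\arctan(\sqrt y)/\sqrt y$ and $\gamma(t)=\exp_x(-t\,b(A_v)jv)$, and let $P_\gamma$ be parallel transport along $\gamma|_{[0,1]}$. Then $(x,v)\mapsto(\gamma(1),P_\gamma v)$ is a $G$-equivariant symplectomorphism
\begin{align*}
(TM,\omega_\sigma)&\to(TM,\omega_K)&&\text{in compact type,}\\
(U_1M,\omega_\sigma)&\to(U_1M,\omega_K)&&\text{in non-compact type.}
\end{align*}
\end{thm}

\runin{A fiberwise constant model.} Let $E=\frac12|v|^2$ and $\tau=\dd^cE$. Thus $\tau=g(v,j\kappa\,\cdot)$, where $\kappa$ is the vertical projection.

\begin{thm}[\cite{Bim24}]\label{B}
There is a fiber preserving $G$-equivariant symplectomorphism
\begin{align*}
(TM,\omega_K)&\to(TM,\dd\tau/2+\pi^*\sigma)&&\text{in compact type,}\\
(U_1M,\omega_K)&\to(U_{\sqrt2}M,\dd\tau/2+\pi^*\sigma)&&\text{in non-compact type.}
\end{align*}
\end{thm}

\begin{Remark}
Two conventions vary within \cite{Bim24}. The set $\{\|A_v\|<2\}$, on whose boundary $\dd\tau/2+\pi^*\sigma$ degenerates in non-compact type, is written $U_2M$ there and $U_{\sqrt2}M$ here. Our sign of $\tau$ is the one that matches the moment map used in the proof there. With the opposite sign the form would degenerate on $T\cp^1$.
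\end{Remark}

\runin{Diagonal embeddings.} Let $\bar\Delta\subset M\times M$ be the set of pairs $(x,y)$ with $y$ in the cut locus of $x$.

\begin{thm}[\cite{Bim24}]\label{C}
If $M$ is of compact type and $R>0$, there is a $G$-equivariant symplectomorphism
\[
(U_{2\sqrt R}M,\omega_{(1-R)\sigma})\to(M\times M\setminus\bar\Delta,\ \sigma\ominus R\sigma).
\]
\end{thm}

The structure of $\bar\Delta$ itself is classical and is not used below. By Tasaki \cite{Ta}, $(x,y)\in\bar\Delta$ exactly when the canonical projective embedding sends $x$ and $y$ to orthogonal lines. So $\bar\Delta$ is a complex hypersurface for $j\ominus j$, in general singular. The capacity computations of \cite{Bim24} are applications of Theorems \ref{A}--\ref{C}, and we do not revisit them.

\runin{The method.} The proof in \cite{Bim24} foliates a dense part of $TM$ by tangent bundles of polyspheres or polydiscs and realizes these as suborbits in affine subspaces of the Lie algebra. It then compares moment maps in rank one and concludes with a criterion involving an isotropic complement to the orbits.

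We replace these steps by a direct computation with primitives. Each form above has a \emph{symbol} $m(z)$, a function of one variable that determines it. For an odd function $f$, sliding vectors along geodesics changes $m$ to $e^fm$, and stretching the fibers changes $m$ to $m\circ f$. Each theorem then follows from one identity between elementary functions.

\runin{Earlier work.} The three statements, the maps in Theorems \ref{A} and \ref{B}, and the idea of matching moment maps are due to Bimmermann \cite{Bim24}; a symbol records the moment map along a flat. Theorem \ref{C} for projective spaces is in \cite{proj}, and related embeddings for flag manifolds are in \cite{BK}. Spectral functions of $A_v$ come from \cite{BG}. Mykytyuk \cite{My} computes with invariant forms by lifting them to $G\times\fp$. Bremigan \cite{Br} uses power series in adjoint operators to compare the symplectic forms within the hyperk\"ahler family. Lemmas \ref{calculus} and \ref{norm} are versions of known facts about the odd functional calculus and the spectral norm of Jordan triple systems \cite{Lo}, a calculus applied to symplectic questions in \cite{DLR}. We prove both lemmas directly.

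\runin{Outline.} Section \ref{prelim} defines symbols and computes them. Section \ref{ident} proves the theorems in order. The proof of Theorem \ref{A} is complete at the end of Section \ref{secA}.

\section{Preliminaries}\label{prelim}

\subsection{Hermitian symmetric spaces}

We use the following textbook facts \cite[Ch.\ IV, V, VIII]{He}. Let $G$ be the identity component of the isometry group, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition at the base point $o$.
\begin{itemize}
\item $TM=G\times_K\fp$. For $u,v\in\fp$, the curve $[h\exp(tu),v]$ is a parallel vector field along the geodesic $h\exp(tu)K$. The curvature is $\mathcal R(u,v)=-\ad[u,v]$.
\item The metric on $\fp$ extends to a non-degenerate $\Ad_G$-invariant symmetric form $\langle\cdot,\cdot\rangle$ on $\fg$ with $\fk\perp\fp$. On $\fk$ it is positive in compact type and negative in non-compact type.
\item There is $Z\in\fk$, fixed by $K$, with $\ad Z=j$ on $\fp$. Hence $j$ commutes with $\ad\fk$, and $[ju,jv]=[u,v]$ for $u,v\in\fp$.
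\item Fix a maximal abelian subspace $\fa\subset\fp$. Then $\Ad_K\fa=\fp$, and for a dense set of $v\in\fa$ the centralizer of $v$ in $\fp$ is $\fa$.
\end{itemize}
The last fact has this consequence:
\begin{quote}
$(*)$\quad A continuous map $w$ from an open subset of $\fa$ to $\fp$ with $[v,w(v)]=0$ takes values in $\fa$.
\end{quote}
Note also that $j\fa$ is abelian and that $j\fa\perp\fk\oplus\fa$, because $\langle ju,v\rangle=\langle Z,[u,v]\rangle=0$ for $u,v\in\fa$. We write $U_\rho=U_\rho M\cap\fp$.

\subsection{Functional calculus}

For $v\in\fp$ set
\[
D_v=\ad(jv):\fg\to\fg,\qquad\text{so that}\qquad D_vZ=v .
\]
This operator is skew for $\langle\cdot,\cdot\rangle$ and exchanges $\fk$ and $\fp$. It is diagonalizable over $\C$, with imaginary eigenvalues in compact type and real ones in non-compact type. For $u\in\fp$ we have $A_vu=[[jv,v],ju]$, so the Jacobi identity gives
\begin{equation}\label{Av}
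A_v=j\,\ad(D_v^2Z)=-D_v^2-(\ad v)^2\qquad\text{on }\fp .
\end{equation}
The two terms on the right are semidefinite of the same sign. Since $D_v$ exchanges $\fk$ and $\fp$, the square of each of its non-zero eigenvalues is an eigenvalue of $D_v^2|_\fp$. Therefore
\begin{equation}\label{easy}
|z|^2\le\|A_v\|\qquad\text{for every eigenvalue $z$ of $D_v$.}
\end{equation}

Let $I_\rho$ be the interval $i(-\rho,\rho)$ in compact type and $(-\rho,\rho)$ in non-compact type. A \emph{function on $I_\rho$} will mean a function $f$ holomorphic near $I_\rho$ with $f(\bar z)=\overline{f(z)}$. Roots and logarithms are principal branches. By \eqref{easy}, $f(D_v)$ is defined for $v\in U_\rho$, and it depends smoothly and $K$-equivariantly on $v$. For fixed $v$ it is a real polynomial in $D_v$, which can be taken odd if $f$ is odd. Put $C_v=\R[D_v]Z\subset\fg$.

\begin{Lemma}\label{calculus}
Let $v\in\fa\cap U_\rho$, let $f$ be an odd function on $I_\rho$, and let $w=f(D_v)Z$. Then:
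\begin{enumerate}
\item[(i)] $w\in\fa$, and $C_v\subset\fk\oplus\fa$;
\item[(ii)] $D_w=f(D_v)$ on $C_v$;
\item[(iii)] $\varphi(A_v)v=\varphi(-D_v^2)D_vZ$ for every real polynomial $\varphi$, and hence for every spectral function.
\end{enumerate}
By equivariance, (ii) and (iii) hold for all $v\in U_\rho$.
\end{Lemma}

\begin{proof}
Write $D=D_v$ and $c(s)=[Z,e^{sD}Z]$. Since $[Z,\fk]=0$, we have $c(s)=j\sinh(sD)Z$, which is odd in $s$. As $e^{-sD}$ is an automorphism of $\fg$,
\[
e^{-sD}c(s)=[e^{-sD}Z,Z]=-c(-s)=c(s).
\]
For small $s\ne0$ the kernel of $e^{-sD}-1$ is the kernel of $D$. So $0=Dc(s)=[v,\sinh(sD)Z]$. Expanding in $s$ and using $(*)$ gives $D^{2k+1}Z\in\fa$ for all $k\geq0$. Since $D^{2k}Z\in\fk$, this proves (i).

Because $j\fa$ is abelian, $D_w$ and $f(D)$ both commute with $D$. Both send $Z$ to $w$, so they agree on $C_v$. This is (ii). Finally, $A_v=-D^2$ on $\fa$ by \eqref{Av}, and (iii) follows from (i) by induction on the degree.
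\end{proof}

\subsection{Invariant forms on the tangent bundle}

Let $\vartheta=h^{-1}\dd h$ be the Maurer--Cartan form of $G$, and consider
\[
q:G\times(\fa\cap U_\rho)\to U_\rho M,\qquad q(h,v)=[h,v].
\]

\begin{Definition}
Let $m$ be a function on $I_\rho$. A 2-form $\omega$ on $U_\rho M$ \emph{has symbol} $m$ if
\[
q^*\omega=-\dd\,\langle m(D_v)Z,\vartheta\rangle .
\]
\end{Definition}

The map $q$ is onto, so its regular values are dense in $U_\rho M$ by Sard's theorem. Hence \emph{two forms with the same symbol are equal}.

\begin{Lemma}\label{symbols}
The form $\pi^*\sigma$ has symbol $1$, and $\dd\lambda$ has symbol $-z$. If $\eta$ is an even function on $I_\rho$ and $\nu[h,v]=\langle\eta(D_v)Z,Z\rangle$, then $\dd\dd^c\nu$ has symbol $z\eta'(z)$.
\end{Lemma}

\begin{proof}
In the frame $h$, the horizontal and vertical components of $\dd q$ are $\vartheta_\fp$ and $\kappa=\dd v+[\vartheta_\fk,v]$. So $q^*\lambda=\langle v,\vartheta\rangle=\langle D_vZ,\vartheta\rangle$. For left-invariant fields $\xi,\zeta$,
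\[
-\dd\langle Z,\vartheta\rangle(\xi,\zeta)=\langle Z,[\xi,\zeta]\rangle=\langle j\xi_\fp,\zeta_\fp\rangle=\sigma(\xi_\fp,\zeta_\fp).
\]
This proves the first two claims.

The function $\nu$ is constant under parallel transport. Thus $\dd\nu=\langle w,\kappa\rangle$, where $w$ is the gradient of $\nu|_\fp$ at $v\in\fa$. By $K$-invariance $w\perp[\fk,v]$, that is, $[v,w]=0$. So $w\in\fa$ by $(*)$. For $u\in\fa$ the operators $D_u$ and $D_v$ commute, whence
\[
\langle w,u\rangle=\langle\eta'(D_v)D_uZ,Z\rangle=\langle\eta'(D_v)u,Z\rangle=-\langle u,\eta'(D_v)Z\rangle .
\]
With Lemma \ref{calculus}(i) this gives $w=-\eta'(D_v)Z$. Since $w\perp j\fa$,
\[
q^*\dd^c\nu=\langle w,j\kappa\rangle=\langle w,[\vartheta_\fk,jv]\rangle=\langle D_vw,\vartheta\rangle=-\langle D_v\eta'(D_v)Z,\vartheta\rangle .\qedhere
\]
\end{proof}

\begin{Corollary}\label{table}
The forms of the introduction have the following symbols:
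\[
\omega_{s\sigma}:\ s-z,\qquad\quad \omega_K:\ \sqrt{1-z^2},\qquad\quad \dd\tau/2+\pi^*\sigma:\ 1-z^2/2 .
\]
\end{Corollary}

\begin{proof}
The first is immediate. By Lemma \ref{calculus}(iii) and skewness of $D_v$, the potential in \eqref{BG} is $\langle\eta(D_v)Z,Z\rangle$ with
\[
\eta(z)=-z^2F(-z^2)=\sqrt{1-z^2}-1-\ln\frac{1+\sqrt{1-z^2}}2 .
\]
Here $z\eta'(z)=-z^2/(1+\sqrt{1-z^2})=\sqrt{1-z^2}-1$. Likewise $E$ corresponds to $\eta(z)=-z^2/2$, so $\dd\tau$ has symbol $-z^2$.
\end{proof}

\section{Symplectic identifications}\label{ident}

\subsection{Proof of Theorem \ref{A}}\label{secA}

\begin{Proposition}[Sliding]\label{slide}
For an odd function $f$ on $I_\rho$, the map
\[
S_f[h,v]=\big[h\exp\big(jf(D_v)Z\big),\,v\big]
\]
is a $G$-equivariant diffeomorphism of $U_\rho M$. If $\omega$ has symbol $m$, then $S_f^*\omega$ has symbol $e^fm$.
\end{Proposition}

\begin{proof}
The map is well defined because $w=f(D_v)Z$ depends $K$-equivariantly on $v$. It is smooth and $G$-equivariant, and its inverse is $S_{-f}$. Under $q$ it lifts to $\tilde S(h,v)=(h\exp(jw),v)$. Here $jw$ ranges in the abelian algebra $j\fa$, so
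\[
\tilde S^*\vartheta=e^{-D_w}\vartheta+j\,\dd w .
\]
Pair this with $m(D_v)Z\in C_v$. The second term drops out, because $C_v\subset\fk\oplus\fa$ is orthogonal to $j\fa$. By Lemma \ref{calculus}(ii),
\[
\tilde S^*\langle m(D_v)Z,\vartheta\rangle=\langle e^{D_w}m(D_v)Z,\vartheta\rangle=\langle(e^fm)(D_v)Z,\vartheta\rangle .\qedhere
\]
\end{proof}

Now let $\rho=\infty$ in compact type and $\rho=1$ in non-compact type. Then $f(z)=-\artanh z$ is an odd function on $I_\rho$, and
\[
e^{-\artanh z}\,\sqrt{1-z^2}=1-z .
\]
By Corollary \ref{table} and Proposition \ref{slide}, the forms $S_f^*\omega_K$ and $\omega_\sigma$ have the same symbol, so they are equal. Since $f(z)=-z\,b(-z^2)$, Lemma \ref{calculus}(iii) gives $f(D_v)Z=-b(A_v)v$. Thus $S_f$ is the map in Theorem \ref{A}. \qed

\subsection{Proof of Theorem \ref{B}}

The remaining maps change $v$, so we must track their domains. Let $\Sigma(v)$ be the set of eigenvalues of $D_v$ on $C_v$. These are the eigenvalues in whose eigenspaces $Z$ has a non-zero component. By Lemma \ref{calculus}(ii), for odd $f$,
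\begin{equation}\label{mapping}
\Sigma\big(f(D_v)Z\big)=f\big(\Sigma(v)\big).
\end{equation}

\begin{Lemma}\label{norm}
For all $v\in\fp$ we have $\|A_v\|=\max\{|z|^2:z\in\Sigma(v)\}$.
\end{Lemma}

\begin{proof}
One inequality is \eqref{easy}. For the other we may assume compact type, since passing to the dual $\fk\oplus i\fp$ multiplies $D_v$ by $i$ and $A_v$ by $-1$. By scaling it suffices to show that $\Sigma(v)\subset i[-1,1]$ implies $\|A_v\|\le1$.

Choose a real odd polynomial $f$ with $f(it)=2i\arcsin t$ for $it\in\Sigma(v)$, and put $w=f(D_v)Z$. Since $\cos(2\arcsin t)=1-2t^2$, Lemma \ref{calculus}(ii) gives
\[
\tfrac12\big(e^{D_w}Z+e^{-D_w}Z\big)=Z+2D_v^2Z .
\]
Apply $\ad$. On the left we get the mean of two orthogonal conjugates of $\ad Z$, an operator of norm at most $1$. On the right we get an operator equal to $j(1-2A_v)$ on $\fp$, by \eqref{Av}. So $\|1-2A_v\|\le1$, and therefore $\|A_v\|\le1$.
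\end{proof}

\begin{Proposition}[Stretching]\label{stretch}
Let $f$ be an odd function on $I_\rho$ that maps $I_\rho$ diffeomorphically onto $I_{\rho'}$. Then
\[
T_f[h,v]=[h,f(D_v)Z]
\]
is a $G$-equivariant diffeomorphism $U_\rho M\to U_{\rho'}M$. If $\omega$ has symbol $m$, then $T_f^*\omega$ has symbol $m\circ f$.
\end{Proposition}

\begin{proof}
By \eqref{mapping} and Lemma \ref{norm}, $w=f(D_v)Z$ lies in $U_{\rho'}$. Under $q$ the map lifts to $(h,v)\mapsto(h,w)$, which preserves $\vartheta$. By Lemma \ref{calculus}(ii),
\[
m(D_w)Z=(m\circ f)(D_v)Z .
\]
This gives the symbol. With $m=f^{-1}$ it also gives $T_{f^{-1}}\circ T_f=\mathrm{id}$, and the roles of $f$ and $f^{-1}$ can be exchanged.
\end{proof}

Take $f(z)=\sqrt{1+z}-\sqrt{1-z}$. It maps $i\R$ diffeomorphically onto $i\R$ and $(-1,1)$ diffeomorphically onto $(-\sqrt2,\sqrt2)$, with inverse $\zeta\mapsto\zeta\sqrt{1-\zeta^2/4}$. Moreover,
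\[
1-\tfrac12f(z)^2=\sqrt{1-z^2}.
\]
By Corollary \ref{table} and Proposition \ref{stretch}, $T_f^*(\dd\tau/2+\pi^*\sigma)=\omega_K$. \qed

\subsection{Proof of Theorem \ref{C}}

Let $M$ be of compact type, and consider the $G$-equivariant map
\[
\Exp:U_\pi M\to M\times M,\qquad (x,u)\mapsto(x,\exp_x(ju)).
\]

\runin{Step (1): $\Exp$ is a diffeomorphism onto $M\times M\setminus\bar\Delta$.} This amounts to a case of Crittenden's theorem \cite{Cr} that cut points are first conjugate points. We include a direct proof.

The Jacobi operator of $\gamma_u(t)=\exp_o(t\,ju)$ is $-D_u^2|_\fp$ in a parallel frame. By \eqref{easy} and Lemma \ref{norm}, its largest eigenvalue is $\|A_u\|$. So the first conjugate point occurs at $t=\pi/\|A_u\|^{1/2}$. It remains to show that $\gamma_u|_{[0,1]}$ minimizes length for every $u\in U_\pi$. Then $jU_\pi$ is the open domain bounded by the tangent cut locus, which $\exp_o$ maps diffeomorphically onto the complement of the cut locus.

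Let $\gamma_{u'}|_{[0,1]}$ be a minimizing geodesic with the same endpoint. Then $\|A_{u'}\|\le\pi^2$, and $e^{D_u}Z=e^{D_{u'}}Z$ because $K$ fixes $Z$. Put $w=\sinh(D_u/2)Z$ and $w'=\sinh(D_{u'}/2)Z$.

The $\fk$-component of $e^{D_u}Z$ is $\cosh(D_u)Z=Z+2D_w^2Z$, and likewise for $u'$. So $A_{w'}=A_w$ by \eqref{Av}. By \eqref{mapping} and Lemma \ref{norm} this operator has norm less than $1$. Hence $\pm i\pi\notin\Sigma(u')$, that is, $u'\in U_\pi$.

By Lemma \ref{calculus}, the $\fp$-component is $\sinh(D_u)Z=2\sqrt{1-A_w}\,w$, and likewise for $u'$. Thus $w=w'$. Proposition \ref{stretch}, applied to $\sinh(z/2):I_\pi\to I_1$, gives $u=u'$.

\runin{Step (2): comparing symbols.} The two components of $\Exp$ are $\pi$ and $\pi\circ S_{\mathrm{id}}$, where $\mathrm{id}(z)=z$. By Lemma \ref{symbols} and Proposition \ref{slide}, $\Exp^*(\sigma\ominus R\sigma)$ has symbol $1-Re^z$. Put $r=\sqrt R$ and
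\[
f_1(z)=\ln(1+re^{-z/2})-\ln(1+re^{z/2}),\qquad f_2(z)=2r\sinh(z/2).
\]
Both are odd functions on $I_\pi$, since $e^{\pm z/2}$ has positive real part there. The function $f_2$ maps $I_\pi$ diffeomorphically onto $I_{2r}$. We compute
\[
e^{f_1(z)}(1-Re^z)=(1+re^{-z/2})(1-re^{z/2})=1-R-f_2(z).
\]
The left side is the symbol of $S_{f_1}^*\Exp^*(\sigma\ominus R\sigma)$, and the right side is the symbol of $T_{f_2}^*\,\omega_{(1-R)\sigma}$. These forms are therefore equal, and
\[
\Exp\circ S_{f_1}\circ T_{f_2}^{-1}:\ (U_{2\sqrt R}M,\omega_{(1-R)\sigma})\to(M\times M\setminus\bar\Delta,\ \sigma\ominus R\sigma)
\]
is a $G$-equivariant symplectomorphism. \qed

\begin{thebibliography}{99}

\bibitem{BR} G.~Benedetti and A.~F.~Ritter, Invariance of symplectic cohomology and twisted cotangent bundles over surfaces, \emph{Internat. J. Math.} 31 (2020).

\bibitem{proj} J.~Bimmermann, Hofer--Zehnder capacity of disc tangent bundles of projective spaces, \emph{J. London Math. Soc.} 110 (2024).

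\bibitem{Bim24} J.~Bimmermann, On symplectic geometry of tangent bundles of Hermitian symmetric spaces, arXiv:2406.16440.

\bibitem{BG} O.~Biquard and P.~Gauduchon, Hyperk\"ahler metrics on cotangent bundles of Hermitian symmetric spaces, in \emph{Geometry and Physics (Aarhus, 1995)}, Lecture Notes in Pure and Appl. Math. 184, Dekker, 1997, 287--298.

\bibitem{Br} R.~J.~Bremigan, Complexified Hermitian symmetric spaces, hyperk\"ahler structures, and real group actions, arXiv:2105.13339.

\bibitem{BK} D.~Bykov and A.~Kuzovchikov, Isotropic embeddings of coadjoint orbits and magnetic geodesic flows, arXiv:2503.08646.

\bibitem{Cr} R.~Crittenden, Minimum and conjugate points in symmetric spaces, \emph{Canad. J. Math.} 14 (1962), 320--328.

\bibitem{DLR} A.~J.~Di~Scala, A.~Loi and G.~Roos, The bisymplectomorphism group of a bounded symmetric domain, arXiv:0707.2125.

\bibitem{He} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

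\bibitem{Lo} O.~Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, lecture notes, University of California, Irvine, 1977.

\bibitem{My} I.~V.~Mykytyuk, Invariant hyperk\"ahler structures on the cotangent bundles of Hermitian symmetric spaces, arXiv:math/0302187.

\bibitem{Ta} H.~Tasaki, The cut locus and the diastasis of a Hermitian symmetric space of compact type, \emph{Osaka J. Math.} 22 (1985), 863--870.

\end{thebibliography}

\end{document}
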